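\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Short Proofs of the Direct and Inverse Theorems on Row Sequences of Pad\'e-orthogonal Approximants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

Bosuwan, L\'opez Lagomasino, and Saff extended the theorems of Montessus de Ballore and of Fabry and Suetin to Pad\'e approximants built from orthogonal expansions on a compact set of the plane. We give short, self-contained proofs of both extensions at full strength. The direct theorem follows from one inequality, proved by counting the zeros and poles of a rational function. The inverse theorem follows from the same inequality and an elementary normal family lemma, without using the theorems of Fabry, Suetin, or Buslaev.

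\section*{Keywords}
Pad\'e approximants, orthogonal expansions, Montessus de Ballore's theorem, Fabry's ratio theorem, normal families

\section*{2020 MSC.}
Primary 30E10, 41A21; Secondary 41A27, 42C05.

\section{Introduction}

Throughout, $E\subset\C$ is an infinite compact set whose complement in $\overline{\C}$ is a simply connected domain. We write $\Phi$ for the conformal map of this domain onto $\{|w|>1\}$ with $\Phi(\infty)=\infty$ and $\Phi'(\infty)>0$, and $\Psi$ for its inverse. With the convention that $|\Phi|=1$ on $E$, put
\[
\Gamma_\rho:=\{z:|\Phi(z)|=\rho\},\qquad D_\rho:=\{z:|\Phi(z)|<\rho\},\qquad \rho>1 .
\]
The class $\mathcal H(E)$ consists of the functions holomorphic near $E$. For $F\in\mathcal H(E)$, the number $\rho_m(F)\in(1,\infty]$ is the largest $\rho$ such that $F$ continues meromorphically to $D_\rho$ with at most $m$ poles, counted with multiplicity.

Fix a finite positive Borel measure $\mu$ whose support is an infinite subset of $E$. Let $\langle\cdot,\cdot\rangle$ be the inner product of $L_2(\mu)$, let $p_0,p_1,\ldots$ be the orthonormal polynomials with positive leading coefficients, and let $\PP_n$ be the space of polynomials of degree at most $n$.

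\begin{definition}
An $(n,m)$ \emph{Pad\'e-orthogonal approximant} of $F\in\mathcal H(E)$ is a quotient $[n/m]_F^\mu=P_n/Q_n$, where
\begin{equation}\label{pade}
P_n\in\PP_n,\qquad Q_n\in\PP_m\setminus\{0\},\qquad R_n:=Q_nF-P_n\perp\PP_{n+m}.
\end{equation}
Unless we say otherwise, $Q_n$ is monic. The integer $m\ge1$ is fixed and is left out of the notation.
\end{definition}

A solution of \eqref{pade} always exists, but it need not be unique. The choice $p_n=z^n$ gives the classical Pad\'e table. In that case, de Montessus de Ballore \cite{Mon} showed that the $m$th row converges when $F$ has exactly $m$ poles in its disk of $m$-meromorphy. Conversely, Fabry \cite{Fab} (for $m=1$) and Suetin \cite{Sue85} showed that if the poles of the row converge, then their limits are singularities of $F$. Versions for measures on an interval are due to Suetin \cite{Sue78} and Buslaev \cite{Bus}. Bosuwan, L\'opez Lagomasino, and Saff \cite{BLS} proved both results for general $E$. The purpose of this note is to simplify their proofs.

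In \cite{BLS}, the proof of the direct theorem starts from the asymptotics of the second type functions, obtained from a theorem of Simanek \cite{Sim}. It then solves a linear system for residues by means of a confluent Vandermonde determinant, proves convergence in capacity, applies a lemma of Gonchar, and recovers the rates in a second round of estimates. The inverse theorem is reduced to Suetin's theorem through two results of Buslaev \cite{Bus} on recurrence relations. We know of no other proofs in this generality. The determinant method reappears in \cite{BL15}, which treats geometrically convergent denominators. In \cite{BL18} the poles are handled one at a time, but the approximants are different: their denominators satisfy $\langle z^kQF,p_n\rangle=0$ for $0\le k<m$.

Our proofs use only textbook complex analysis: Cauchy's formula, the maximum principle, the theorems of Montel and Runge, and the subharmonicity of $\log|f|$. The statements are in Section 2. The direct theorem is proved in Section 3 and the inverse results in Section 4.

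\section{Main results}

``Uniformly inside'' an open set means uniformly on its compact subsets. Following \cite{BLS}, we write $\mu\in\mathcal R(E)$ if
\begin{equation}\label{ratio}
p_n/p_{n+1}\to1/\Phi\quad\text{uniformly inside }\overline{\C}\setminus E .
\end{equation}
Then, for each $s>1$ and all large $n$, the polynomial $p_n$ has no zeros in $\{|\Phi|\ge s\}$.\footnote{For large $n$ the quotient in \eqref{ratio} has no poles in this set, so the finite sets of zeros of $p_n$ lying there decrease with $n$. They are eventually empty. Indeed, a common zero $z_0\notin E$ of all $p_n$, $n\ge n_0$, would give $|P(z_0)|\le C\max_E|P|$ for every polynomial $P$, contrary to Runge's theorem.} We write $\mu\in\mathcal S(E)$ if there are numbers $c_n>0$ and a zero-free holomorphic function $S$ on $\overline{\C}\setminus E$ such that
\begin{equation}\label{strong}
c_n/c_{n+1}\to1,\qquad p_n/(c_n\Phi^n)\to S\quad\text{uniformly inside }\overline{\C}\setminus E .
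\end{equation}
Thus $\mathcal S(E)\subset\mathcal R(E)$. We use $\|\cdot\|_K$ for the supremum norm on $K$, and $\|\cdot\|$ for any fixed norm on $\PP_m$.

The direct result is \cite[Theorem 1]{BLS}.

\begin{thm}\label{direct}
Let $\mu\in\mathcal R(E)$ and $F\in\mathcal H(E)$. Assume that $F$ has exactly $m$ poles $\lambda_1,\ldots,\lambda_m$ in $D_{\rho_m(F)}$, listed with multiplicity, and put $Q(z):=\prod_{j=1}^m(z-\lambda_j)$. Then $[n/m]_F^\mu$ is unique for large $n$, and
\begin{equation}\label{rateQ}
\limsup_{n\to\infty}\|Q_n-Q\|^{1/n}\le\frac{\max_j|\Phi(\lambda_j)|}{\rho_m(F)}<1 .
\end{equation}
On every compact set $K\subset D_{\rho_m(F)}\setminus\{\lambda_1,\ldots,\lambda_m\}$ the approximants converge uniformly to $F$, and
\begin{equation}\label{rateF}
\limsup_{n\to\infty}\|F-[n/m]_F^\mu\|_K^{1/n}\le\frac{\max_K|\Phi|}{\rho_m(F)} .
\end{equation}
\end{thm}

For $m=0$ the corresponding statement is the convergence of the orthogonal expansion; see \eqref{tail} below. The inverse result is \cite[Theorem 5]{BLS}.

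\begin{thm}\label{inverse}
Let $\mu\in\mathcal S(E)$ and $F\in\mathcal H(E)$. Assume that $[n/m]_F^\mu$ has exactly $m$ finite poles for all large $n$, and that they tend to points $\lambda_1,\ldots,\lambda_m\in\C$, not necessarily distinct. Then no $\lambda_j$ lies on $E$, and
\begin{enumerate}
\item[$(i)$] $F$ is holomorphic in $D_{\rho_{\min}}$, where $\rho_{\min}:=\min_j|\Phi(\lambda_j)|$;
\item[$(ii)$] $\rho_{m-1}(F)=\max_j|\Phi(\lambda_j)|$;
\item[$(iii)$] every $\lambda_j$ is a singularity of $F$, and the poles of $F$ in $D_{\rho_{m-1}(F)}$, counted with multiplicity, are exactly the $\lambda_j$ lying in that domain.
\end{enumerate}
\end{thm}

We also recover the two analogues of Fabry's theorem, \cite[Theorems 2 and 3]{BLS}.

\begin{corollary}\label{fabry}
Let $\mu\in\mathcal S(E)$, $F\in\mathcal H(E)$, and $F_n:=\langle F,p_n\rangle$.
\begin{enumerate}
\item[$(a)$] If $\langle zF,p_n\rangle/F_n\to\lambda\in\C$, then $\rho_0(F)=|\Phi(\lambda)|$ and $F$ is singular at $\lambda$.
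\item[$(b)$] If $F_n/F_{n+1}\to\tau\in\C$, then $\rho_0(F)=|\tau|$ and $F$ is singular at $\Psi(\tau)$.
\end{enumerate}
\end{corollary}

For power series, a short proof of Fabry's theorem by a different, Fourier-analytic method was given by Buhovsky \cite{Buh}. Theorems 4 and 6 of \cite{BLS} are the comparisons with the classical table through which the inverse results are obtained there. We neither use nor reprove them. The assumption in \cite{BLS} that $\Psi$ extends continuously to the unit circle is not needed here.

\section{Proof of Theorem \ref{direct}}

Let $\mu\in\mathcal R(E)$. Given a compact set $X\subset\C\setminus E$ and $\varepsilon>0$, multiplying consecutive ratios in \eqref{ratio} gives
\begin{equation}\label{geom}
e^{-\varepsilon k}\le\left|\frac{p_{n+k}}{p_n\Phi^k}\right|\le e^{\varepsilon k}\quad\text{on }X,\qquad k\ge0,\quad n\ge n_0(X,\varepsilon).
\end{equation}
In particular, $|p_n|^{1/n}\to|\Phi|$ uniformly on $X$. Put $\Pi_ng:=\sum_{k\le n}\langle g,p_k\rangle p_k$. The first lemma is standard (compare \cite[Section 2.1]{BL18}).

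\begin{lemma}\label{coef}
Let $t>1$ and let $g$ be holomorphic near $\overline D_t$. Then $\Pi_ng\to g$ uniformly inside $D_t$, and
\[
|\langle g,p_k\rangle|\le C\|g/p_k\|_{\Gamma_t},\qquad k\ge k_0,
\]
where $C$ and $k_0$ do not depend on $g$.
\end{lemma}

\begin{proof}
The polynomial $\zeta\mapsto(p_k(z)-p_k(\zeta))/(z-\zeta)$ is orthogonal to $p_k$. Hence Cauchy's formula gives
\[
\langle g,p_k\rangle=\frac1{2\pi i}\int_{\Gamma_t}g(z)\int\frac{\overline{p_k(\zeta)}}{z-\zeta}\,d\mu(\zeta)\,dz
=\frac1{2\pi i}\int_{\Gamma_t}\frac{g(z)}{p_k(z)}\int\frac{|p_k(\zeta)|^2}{z-\zeta}\,d\mu(\zeta)\,dz .
\]
The last inner integral has modulus at most $1/\operatorname{dist}(\Gamma_t,E)$, which proves the bound. By \eqref{geom} and the maximum principle, $\Pi_ng$ converges uniformly inside $D_t$. By Runge's theorem, $\Pi_ng\to g$ in $L_2(\mu)$. So the uniform limit equals $g$ on the infinite compact set $\operatorname{supp}\mu$, and hence in $D_t$.
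\end{proof}

Suppose that $g$ ranges over a family of holomorphic functions that is uniformly bounded inside $D_\rho$, and let $1<r<\rho$. Lemma \ref{coef} gives $\langle g,p_k\rangle=O(r^{-k})$. By \eqref{geom},
\begin{equation}\label{tail}
g-\Pi_Ng=O(r^{-N}p_N)\quad\text{uniformly inside }D_r\setminus E\text{ and uniformly in }g .
\end{equation}

When $p_n=z^n$, multiplication by a polynomial preserves orthogonality to $\PP_N$, and the classical proof rests on this fact. It fails for general $\mu$. The next lemma is the substitute. Passing to a limit problem, as its proof does, is a familiar device in the theory of finite sections (see \cite{RRS}).

\begin{lemma}\label{key}
Let $1<s<t$ and $A:=\{z:s\le|\Phi(z)|\le t\}$. Let $q$ be a polynomial with no zeros in $A$ and with $d\ge0$ zeros in $D_s$. There is a constant $C$ such that, for all large $N$,
\begin{equation}\label{keyineq}
\|g/p_N\|_A\le C\,\|(qg-W)/p_N\|_A
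\end{equation}
whenever $g$ is holomorphic near $\overline D_t$, $g\perp\PP_N$, and $W\in\PP_{N+d}$.
\end{lemma}

\begin{proof}
Otherwise there are such $g_N$ and $W_N$, for a sequence of indices $N\to\infty$, with
\[
\|g_N/p_N\|_A=1,\qquad \|(qg_N-W_N)/p_N\|_A\to0 .
\]
By Lemma \ref{coef} and \eqref{geom}, $|\langle g_N,p_{N+k}\rangle|\le Ce^{\varepsilon k}t^{-k}$ for each $\varepsilon>0$, all large $N$, and all $k\ge1$. Pass to a subsequence along which each of these coefficients has a limit $\alpha_k$. Then $h(w):=\sum_{k\ge1}\alpha_kw^k$ is holomorphic in $|w|<t$. By \eqref{geom} and dominated convergence,
\begin{equation}\label{inner}
\frac{g_N}{p_N}=\sum_{k\ge1}\langle g_N,p_{N+k}\rangle\frac{p_{N+k}}{p_N}\to h(\Phi)\quad\text{uniformly inside }D_t\setminus E .
\end{equation}
The functions $W_N/(\Phi^dp_N)$ are holomorphic on and outside $\Gamma_s$, including at $\infty$, and they are uniformly bounded on $\Gamma_s$. By Montel's theorem, along a further subsequence,
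\begin{equation}\label{outer}
W_N/(\Phi^dp_N)\to V\quad\text{uniformly inside }\overline{\C}\setminus\overline D_s .
\end{equation}
Comparing the two limits, we find that
\[
h(w)=\frac{w^d\,V(\Psi(w))}{q(\Psi(w))},\qquad s<|w|<t .
\]
So $h$ extends meromorphically to the sphere and is a rational function. With $\nu:=\deg q-d$, it has at most $\nu$ poles, and it vanishes to order at least $\nu$ at $\infty$. It also vanishes at $0$. Having more zeros than poles, $h$ vanishes identically, and therefore so does $V$.

Now $g_N/p_N\to0$ uniformly on $\Gamma_s$ by \eqref{inner}, and on $\Gamma_t$ by \eqref{outer}. By the maximum principle, this contradicts $\|g_N/p_N\|_A=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{direct}]
Put $\rho:=\rho_m(F)$ and $N:=n+m$. The function $G:=QF$ is holomorphic in $D_\rho$, and $G(\lambda_j)\ne0$. For each $n$ take any solution of \eqref{pade}, scaled for now so that $\|Q_n\|=1$.

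Let $1<\sigma<r<\rho$, and form the ring $A$ with $1<s<t<\min\{\sigma,\rho_0(F)\}$. Then $Q$ has no zeros in $\overline D_t$. The polynomial $W_n:=\Pi_N(Q_nG)-QP_n$ belongs to $\PP_N$. By \eqref{tail},
\[
QR_n-W_n=Q_nG-\Pi_N(Q_nG)=O(r^{-N}p_N)\quad\text{on }A\cup\Gamma_\sigma .
\]
Lemma \ref{key} gives $R_n=O(r^{-N}p_N)$ on $A$, and hence $W_n=O(r^{-N}p_N)$ on $A$. By the maximum principle for $W_n/p_N$ outside $\Gamma_s$, the last bound also holds on $\Gamma_\sigma$. Thus $QR_n=O(r^{-N}p_N)$ on $\Gamma_\sigma$. Since $QR_n=Q_nG-QP_n$ is holomorphic in $D_\rho$, letting $r\to\rho$ yields
\begin{equation}\label{main}
\limsup_{n\to\infty}\|Q_nG-QP_n\|_{\overline D_\sigma}^{1/n}\le\sigma/\rho,\qquad 1<\sigma<\rho .
\end{equation}

Write $Q_n=\beta_nQ+L_n$ with $\beta_n\in\C$ and $L_n\in\PP_{m-1}$. Near each $\lambda_j$,
\[
\frac{Q_nG-QP_n}{G}=L_n+Q\left(\beta_n-\frac{P_n}{G}\right).
\]
So $L_n$ is the Hermite interpolant of the left side at the zeros of $Q$. Apply Cauchy's estimates and \eqref{main}, and let $\sigma$ decrease to $\max_j|\Phi(\lambda_j)|$. We get
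\[
\limsup_{n\to\infty}\|L_n\|^{1/n}\le\max_j|\Phi(\lambda_j)|/\rho<1 .
\]
As $\|Q_n\|=1$, it follows that $|\beta_n|\to1/\|Q\|$. Division by $\beta_n$ makes $Q_n$ monic, preserves \eqref{main}, and gives \eqref{rateQ}. Since $F-P_n/Q_n=(Q_nG-QP_n)/(QQ_n)$, letting $\sigma$ decrease to $\max_K|\Phi|$ in \eqref{main} gives \eqref{rateF}.

The solutions were chosen arbitrarily, so for large $n$ every solution has $\deg Q_n=m$. The difference of two distinct monic denominators would be a denominator of lower degree. Hence $Q_n$ is unique, and so is $P_n=\Pi_n(Q_nF)$.
\end{proof}

\section{Proofs of inverse type results}

We follow the plan of the classical theory \cite{Gon,Sue85}: telescope the row, and study it at indices where the terms of the resulting series are largest. To cross the boundary of the domain of convergence we need a variant of Agmon's compactness theorem \cite{Agm}, which has been used before in inverse problems for rows (see \cite{Sue85,LZ}). We prove the variant directly, by the doubling argument that Domar \cite{Dom} devised for Levinson's $\log\log$ theorem.

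\begin{lemma}\label{peak}
Let $b_k\ge0$, $k\ge k_0$, satisfy $\limsup b_k^{1/k}=1$. There is an infinite set $\Lambda$ of indices $n$ with $b_n>0$ that has the following property. Suppose that the functions $T_k$, $k\ge k_0$, are holomorphic in an open set $U\subset\C\setminus\{0\}$, that
\[
|T_{k+1}(w)-T_k(w)|\le b_k|w|^k,\qquad w\in U,
\]
and that $T_k(w)\to0$ for those $w\in U$ with $|w|<1$. Then $T_n(w)=O(b_nw^n)$ for $n\in\Lambda$, uniformly inside $U$.
\end{lemma}

\begin{proof}
Let $M\to\infty$ along a sequence on which $b_M>0$ and $b_M^{1/M}\to1$. Put
\[
\gamma_k:=e^{-(k-M)^2/M},\qquad B:=\max_k\gamma_kb_k\ge b_M=e^{o(M)} .
\]
Let $n=n(M)$ attain this maximum, and let $\Lambda$ be the set of these indices. Since $\gamma_k\le e^{-M/4}$ for $k<M/2$, we have $n\ge M/2$ for large $M$. For $w=e^x\in U$ define
\[
u_k(x):=\log\bigl(\gamma_k|T_k(e^x)e^{-kx}|/B\bigr),\qquad u:=\sup_ku_k .
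\]
Each $u_k$ is subharmonic, and $e^{u_n}=|T_n(w)|/(b_n|w|^n)$. So it suffices to bound $u$ from above on a given compact set $Y_0$, uniformly for large $M$. Fix $\delta>0$ such that the closed $\delta$-neighborhood $Y$ of $Y_0$ lies in the domain of $u$.

\emph{A rough bound.} Given $\varepsilon>0$, sum the differences from $k$ to $\infty$ where $\re x\le-\varepsilon$, and from $k_0$ to $k$ elsewhere. This gives $|T_k(e^x)e^{-kx}|\le C_\varepsilon e^{\varepsilon k}$ on $Y$. Hence $u_k\le\varepsilon k-(k-M)^2/M+o(M)$ on $Y$, uniformly in $k$. As $\varepsilon$ is arbitrary, there is $\eta=\eta(M)\to0$ such that, for large $M$,
\begin{equation}\label{rough}
u\le\eta M\ \text{ on }Y,\qquad u_k<0\ \text{ on }Y\text{ if }k<M/2 .
\end{equation}

\emph{Doubling.} Let $H\ge30$ and $r(H):=24/H+48\sqrt{H/M}$. Suppose that $u(y)>H$ and that the disk $|x-y|\le r(H)$ lies in $Y$. We claim that $u>2H$ somewhere in this disk.

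Assume not, and pick $k$ with $u_k(y)>H$. By \eqref{rough}, $H<\eta M$ and $k\ge M/2$. Let $\ell$ be the integer part of $\min\{H^2,\frac12\sqrt{HM}\}$. Then $1\le\ell\le M/4$ and $12H/\ell\le r(H)$. With $\xi:=\re x+2(k-M)/M$, we have
\[
\gamma_k|e^{-kx}|=\gamma_{k+j}|e^{-(k+j)x}|\,e^{j\xi+j^2/M},\qquad |j|\le\ell .
\]
Write $T_k$ as $T_{k+\ell}$ plus $\ell$ differences if $\xi\le0$, and as $T_{k-\ell}$ plus $\ell$ differences if $\xi>0$. Since $\gamma_{k+j}b_{k+j}\le B$, in both cases
\[
e^{u_k}\le e^{\ell^2/M}\bigl(\ell+e^{u-\ell|\xi|}\bigr).
\]
On the disk $|x-y|\le12H/\ell$ we have $u_k\le u\le2H$. At the points of this disk outside the strip $|\xi|<2H/\ell$, the last inequality gives $u_k\le H/4+\log(H^2+1)\le H/2$. The strip covers at most the fraction $2/(3\pi)<1/4$ of the area of the disk. By subharmonicity,
\[
u_k(y)\le\tfrac14\cdot2H+\tfrac34\cdot\tfrac12H<H .
\]
This contradiction proves the claim.

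\emph{Iteration.} Put $H_j:=2^j(30+96/\delta)$. For large $M$,
\[
\sum_{j\ge0,\ H_j<\eta M}r(H_j)\le\frac{48}{H_0}+\frac{48\sqrt\eta}{1-2^{-1/2}}<\delta .
\]
Suppose that $u(y_0)>H_0$ for some $y_0\in Y_0$. The claim then produces successively points $y_j$ with $u(y_j)>H_j$ and $|y_{j+1}-y_j|\le r(H_j)$. Indeed, $y_j\in Y$ forces $H_j<\eta M$, so the next disk still lies in $Y$. The process never stops, which contradicts \eqref{rough}. Hence $u\le H_0$ on $Y_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inverse}]
By hypothesis, $Q_n\to Q:=\prod_{j=1}^m(z-\lambda_j)$. Put $\pi_n:=P_n/Q_n$, $N:=n+m$, and
\begin{equation}\label{wr}
W_n:=Q_nP_{n+1}-Q_{n+1}P_n=Q_{n+1}R_n-Q_nR_{n+1}\in\PP_{N+1}.
\end{equation}
Form the ring $A$ with $1<s<t<\rho_0(F)$, taking $t$ so small that $Q$ has no zeros in $\overline D_t\setminus E$. Define
\[
a_n:=\|W_n/\Phi^n\|_A,\qquad 1/\rho:=\limsup_{n\to\infty}a_n^{1/n}.
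\]

\emph{Step 1: continuation of $F$.} We have $R_n=Q_nF-\Pi_N(Q_nF)$. So \eqref{tail} and \eqref{wr} show that $\pi_n\to F$ on $A$ and that $\rho\ge\rho_0(F)$. If $a_n=0$ for all large $n$, then $F=\pi_n$ for all large $n$. In that case $F$ is rational, its finite poles are exactly $\lambda_1,\ldots,\lambda_m$, and the theorem is evident. We therefore assume that $a_n>0$ infinitely often.

By the maximum principle, $|W_k|\le a_k|\Phi|^{k+m+1}$ on and outside $\Gamma_s$. Hence, on each compact set where $|\Phi|\ge s$ and $Q\ne0$,
\begin{equation}\label{diff}
|\pi_{k+1}-\pi_k|=\left|\frac{W_k}{Q_kQ_{k+1}}\right|\le Ca_k|\Phi|^k,\qquad k\ge k_0 .
\end{equation}
Thus $P_n=Q_n\pi_n$ converges uniformly on each curve $\Gamma_\sigma$, $s\le\sigma<\rho$, that avoids the zeros of $Q$. By the maximum principle, it converges uniformly inside $D_\rho$. The limit is a holomorphic continuation $G$ of $QF$ to $D_\rho$, and $\pi_n\to F=G/Q$ in $D_\rho$ off the zeros of $Q$.

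\emph{Step 2: the zeros of $Q$.} We prove the following assertion.
\begin{quote}
$(*)$ Every zero $\lambda$ of $Q$ lies in $\overline D_\rho\setminus E$, and $G$ has no holomorphic continuation to $\lambda$ that vanishes at $\lambda$.
\end{quote}
Suppose that $(*)$ fails for $\lambda$. If $\lambda\in E$, put $X:=A$. Otherwise put $X:=A\cup\partial\Delta$, where $\Delta$ is a small closed disk centered at $\lambda$, disjoint from $\overline D_t$ and from the other zeros of $Q$. Near $\Delta$ there is then a holomorphic function $G_\lambda$ that vanishes at $\lambda$ and agrees with $G$ at points of $D_\rho$; for $\lambda\notin\overline D_\rho$ we take $G_\lambda=0$. Near $\Delta$ we let $F$ stand for $G_\lambda/Q$. In this way $T_n:=F-\pi_n$ and $R_n=Q_nT_n$ are defined on $X$, and \eqref{wr} remains valid.

There is an infinite set $\Lambda$ of indices such that
\begin{equation}\label{bound}
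a_n>0\quad\text{and}\quad T_n=O(a_n\Phi^n)\ \text{ on }X,\qquad n\in\Lambda .
\end{equation}
To see this when $\lambda\in D_\rho$, choose $\sigma<\rho$ with $X\subset D_\sigma$. Since $a_k\sigma^k\to0$, there are infinitely many $n$ with $a_n>0$ and $a_k\sigma^k\le a_n\sigma^n$ for all $k\ge n$. Summing \eqref{diff} over $k\ge n$ gives \eqref{bound}. When $\lambda\notin D_\rho$, we have $\rho<\infty$, and we take $\Lambda$ from Lemma \ref{peak} with $b_k=Ca_k\rho^k$. Applied to $T_k$ near $\partial\Delta$ in the variable $w=\Phi/\rho$, the lemma gives \eqref{bound} on $\partial\Delta$. Applied to the functions $\sum_{j\ge k}b_jw^j$ at $w=t/\rho$, it gives $\sum_{k\ge n}a_kt^{k-n}=O(a_n)$. Summing \eqref{diff} then gives \eqref{bound} on $A$.

From now on $n\to\infty$ through $\Lambda$. By \eqref{diff} and \eqref{bound}, both $R_n$ and $R_{n+1}$ are $O(a_n\Phi^n)$ on $X$. The function $g_n:=R_n-R_{n+1}$ is orthogonal to $\PP_N$, and \eqref{wr} gives
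\begin{equation}\label{small}
W_n-Qg_n=(Q_{n+1}-Q)R_n-(Q_n-Q)R_{n+1}=o(a_n\Phi^n)\quad\text{on }X .
\end{equation}
It is enough to show that $g_n=o(a_n\Phi^n)$ on $A$, for then \eqref{small} gives the contradiction $a_n=o(a_n)$. Note that, by \eqref{strong}, we may replace $p_N$ by $\Phi^n$ on both sides of \eqref{keyineq}.

If $\lambda\in E$, apply Lemma \ref{key} with $q=Q$ and $W=W_n$. This is allowed because $d\ge1$, and it gives the required estimate.

If $\lambda\notin E$, the function $Qg_n=(Q_n-Q_{n+1})G_\lambda-Q(P_n-P_{n+1})$ is holomorphic on $\Delta$ and vanishes at $\lambda$. By \eqref{small} and the maximum principle for $(W_n-Qg_n)/\Phi^n$ on $\Delta$, we get $W_n(\lambda)=o(a_n\Phi(\lambda)^n)$. By \eqref{strong}, it follows that $W_n(\lambda)p_N/p_N(\lambda)=o(a_n\Phi^n)$ on $A$. Therefore the polynomials
\[
q:=\frac{Q}{z-\lambda},\qquad W:=\frac{W_n-W_n(\lambda)\,p_N/p_N(\lambda)}{z-\lambda}\in\PP_N
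\]
satisfy $qg_n-W=o(a_n\Phi^n)$ on $A$. Lemma \ref{key} again gives the required estimate. This proves $(*)$.

\emph{Step 3: conclusion.} By $(*)$, no $\lambda_j$ lies on $E$, and $\rho^*:=\max_j|\Phi(\lambda_j)|\le\rho$. In $D_\rho$ we have $F=G/Q$, and $G\ne0$ at the zeros of $Q$. So the poles of $F$ in $D_\rho$ are exactly the $\lambda_j$ lying there, with multiplicity. This gives $(i)$. Moreover, $F$ is singular at every $\lambda_j$, since otherwise $QF$ would be holomorphic there and would vanish.

In $D_{\rho^*}$ the function $F$ has at most $m-1$ poles, so $\rho_{m-1}(F)\ge\rho^*$. If this inequality were strict, $QF$ would be meromorphic at each $\lambda_j$ and, by $(*)$, would not vanish there. Then $F$ would have at least $m$ poles in $D_{\rho_{m-1}(F)}$, which is impossible. This proves $(ii)$ and $(iii)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{fabry}]
$(a)$ For $m=1$, the polynomials $Q_n=z-\langle zF,p_{n+1}\rangle/F_{n+1}$ and $P_n=\Pi_n(Q_nF)$ solve \eqref{pade}, and $Q_n\to z-\lambda$. Apart from the convergence of $Q_n$, the preceding proof used the number of poles of $\pi_n$ only when $F=\pi_n$ for all large $n$. In that case $\pi_n$ does have one finite pole, because $F_k\ne0$ for large $k$ and so $F$ is not a polynomial. Hence the conclusions of Theorem \ref{inverse} hold.

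$(b)$ Lemma \ref{coef} gives $|\tau|\ge\rho_0(F)$, and $\sum F_kp_k$ converges uniformly inside $D_{|\tau|}$. So $\rho_0(F)=|\tau|$. Suppose that $F$ is holomorphic near $\Psi(\tau)$. Apply Lemma \ref{peak} there to $T_k:=F-\Pi_{k-1}F$, with $w=\Phi/|\tau|$ and $b_k=C|F_k|c_k|\tau|^k$. It shows that the functions $T_n/(F_np_n)$, $n\in\Lambda$, are uniformly bounded near $\Psi(\tau)$. But in $D_{|\tau|}\setminus E$ they converge to $\sum_{j\ge0}(\Phi/\tau)^j=(1-\Phi/\tau)^{-1}$, which is unbounded near that point.
\end{proof}

\end{document}
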